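\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tS}{\mathtt S}
\newcommand{\tT}{\mathtt T}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\rI}{\mathrm I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\la}{\langle}
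\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}

\begin{document}

\title{A short proof of the isolation of cuspidal spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beuzart-Plessis, Liu, Zhang and Zhu showed that multipliers of the Schwartz algebra isolate cuspidal components of the automorphic $L^2$-spectrum. We give a short proof of their theorem, for all reductive groups over number fields. It uses no Paley--Wiener theory on the group and no classification of representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Isolation of cuspidal spectrum}

Let $G$ be a connected reductive group over a number field $F$ with ad\`ele ring $\A$, and let $K\subseteq G(\A^\infty)$ be an open compact subgroup. The convolution algebra
\[
\cS(G(\A))_K=\cS(G_\infty)\otimes C_c^\infty(K\bs G(\A^\infty)/K)
\]
acts on automorphic $L^2$-spaces through right translation $\rR$. Here $\cS(G_\infty)$ consists of the smooth functions on $G_\infty=G(F\otimes_{\mathbb Q}\R)$ that remain bounded under every algebraic differential operator. A \emph{multiplier} is a linear endomorphism $\mu\star$ of the algebra with $\mu\star(f*f')=(\mu\star f)*f'=f*(\mu\star f')$. Our purpose is to give a simpler proof of the following theorem of Beuzart-Plessis, Liu, Zhang and Zhu.

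\begin{theorem}[{\cite[Theorem 1.1]{BLZZ}}]\label{th:main}
Let $\pi$ be an irreducible admissible representation of $G(\A)$ whose central character $\omega$ is unitary and automorphic. Assume that there is no cuspidal automorphic representation $\sigma$ of the Levi quotient of a proper parabolic subgroup $P$ for which $\pi_v$ is a constituent of $\rI_P^G(\sigma_v)$ at almost all $v$. Then $\cS(G(\A))_K$ has a multiplier $\mu\star$ such that, for all $f\in\cS(G(\A))_K$,
\begin{enumerate}
\item the image of $\rR(\mu\star f)$ on $L^2(G(F)\bs G(\A)/K,\omega)$ lies in the sum of the irreducible cuspidal subrepresentations that are isomorphic to $\pi$ at almost all places;
\item $\pi(\mu\star f)=\pi(f)$.
\end{enumerate}
\end{theorem}

We prove it in the more general form \cite[Theorem 3.19]{BLZZ}, which isolates arbitrary cuspidal components; see Theorem \ref{th:general} and Remark \ref{re:class}.

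The main difficulty is to produce multipliers at the archimedean places. To state what we need, let $G$ be for the moment the group of real points of a connected reductive group over $\R$. Let $\fh^*_\C$ be the dual of the complexified Lie algebra of a real maximal torus, with its conjugation $\lambda\mapsto\bar\lambda$ and its Weyl group $W$. Call $\lambda\in\fh^*_\C$ \emph{hermitian} if $-\bar\lambda\in W\lambda$. Call a polynomial $p\in\C[\fh_\C^*]^W$ \emph{elliptic} if it is homogeneous of positive degree and $p(\lambda)>0$ at every hermitian $\lambda\neq0$. There are elliptic polynomials of arbitrarily large degree; see \eqref{eq:pD}.

\begin{theorem}\label{th:mult}
Let $\nu$ be a $W$-invariant entire function on $\fh_\C^*$, let $p$ be elliptic, and suppose that $\nu$ has order at most $\rho<\deg p$. Put $\mu=\nu e^{-p}$. There is a unique operator $\mu\star$ on $\cS(G)$ such that
\[
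\pi(\mu\star f)=\mu(\chi_\pi)\,\pi(f)\qquad(f\in\cS(G))
\]
for every smooth Fr\'echet representation $\pi$ of moderate growth that has an infinitesimal character $\chi_\pi$. This operator is a continuous multiplier.
\end{theorem}

\begin{remark}
Theorem \ref{th:mult} covers fewer functions than the auxiliary multiplier theorem \cite[Theorem 1.4]{BLZZ}, which we neither use nor reprove. It is enough for isolation because every function we need has finite order, and the factor $e^{-p}$ introduces no zeros. We do not revisit the application to the Gan--Gross--Prasad conjecture in \cite[Section 4]{BLZZ}.
\end{remark}

\subsection{Strategy of proofs}

In Section \ref{s:2} we expand $\mu$ as a power series in generators of the center $\cZ(\fg)$ of the enveloping algebra, and define $\mu\star f$ by summing the series. The wave equation shows that the series converges for a dense set of $f$. For continuity, we write a weighted $L^2$-norm as a Plancherel integral over the representations $\pi\otimes\tau$, with $\tau$ finite dimensional. On $\pi\otimes\tau$ each generator satisfies a polynomial equation due to Kostant. We may therefore replace $\mu$ by its remainder modulo these polynomials, and Cauchy's formula bounds the remainder uniformly in $\pi$.

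In Section \ref{s:3} we attach to each cuspidal datum the affine subspace of $\fh_\C^*$ swept out by its infinitesimal characters. Only polynomially many of these subspaces meet a ball of given radius, so one explicit infinite product removes all but finitely many data. Hecke operators remove the remaining unwanted ones.

The only earlier proof over number fields that we know is that of \cite{BLZZ}; Cai and Xu \cite{CX} treat function fields, where there is no archimedean difficulty. We keep several ideas of \cite{BLZZ}: the $L^2$-seminorms, tensoring with $\tau$ and Kostant's identity, the polynomial \eqref{eq:pD}, and the use of infinite products. The final step with Hecke operators is due to Lindenstrauss and Venkatesh \cite{LV}, in the form of \cite[Proposition 3.17]{BLZZ}. The wave equation method is that of Cheeger, Gromov and Taylor \cite{CGT}, which was applied to analytic vectors on Lie groups in \cite{GKL}.

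The simplification consists in what is no longer needed.
\begin{itemize}
\item Lemma \ref{le:dense} replaces Delorme's multiplier theorem \cite{Del} and its extension in \cite[Appendix A]{BLZZ}. The subquotient theorem and the limit process of \cite[Section 2.4]{BLZZ} also disappear.
\item Lemma \ref{le:division} replaces the analysis of divided differences for the extended affine Weyl group. Of Harish-Chandra's description of the tempered dual we need nothing: it suffices that unitary representations have hermitian infinitesimal characters.
\item Subsection \ref{ss:count} replaces the Langlands classification, the theory of minimal $K$-types, Donnelly's theorem \cite{Don}, and the separate treatment of the center and the derived group of each Levi subgroup.
\end{itemize}
The classical results that we do use are stated where they occur.

\subsection{Notation and conventions}

\begin{itemize}
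\item $A\ll B$ means $A\le CB$ for a constant $C$, and $A\asymp B$ means $A\ll B\ll A$.
\item An entire function $\nu$ has \emph{order at most $\rho$} if $|\nu(\lambda)|\le C\exp(C|\lambda|^\rho)$ for some $C$.
\item We fix a $W$-invariant hermitian product $(\lambda|\lambda')$ on $\fh_\C^*$, linear in $\lambda$, with norm $|\lambda|$. We identify $\cZ(\fg)$ with $\C[\fh_\C^*]^W$, and infinitesimal characters with $W$-orbits.
\item $\rI_P^G$ is normalized induction. Admissible representations of real groups are taken in the Casselman--Wallach sense.
\end{itemize}

\section{Multipliers on a real group}\label{s:2}

In this section $G=\underline G(\R)$, where $\underline G$ is a connected reductive group over $\R$. Its Lie algebra is $\fg_0$, with complexification $\fg$. Subsection \ref{ss:prelim} fixes coordinates and seminorms, Subsection \ref{ss:lemmas} contains two lemmas, and Subsection \ref{ss:proofmult} deduces Theorem \ref{th:mult}.

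\subsection{Coordinates and seminorms}\label{ss:prelim}

Let $\fh^*\subseteq\fh^*_\C$ be the real span of the weight lattice; it is stable under $\lambda\mapsto\bar\lambda$. Let $u\mapsto u^*$ be the conjugate-linear anti-involution of $\cU(\fg)$ with $X^*=-X$ for $X\in\fg_0$. On $\cZ(\fg)$ it is given by $z^*(\lambda)=\overline{z(-\bar\lambda)}$, so it preserves the graded algebra $\R[\fh^*]^W$. By Chevalley's theorem this algebra has algebraically independent homogeneous generators, which we may take to be eigenvectors of $*$. Multiplying some of them by $i$, we obtain generators $z_1,\dots,z_r$ of $\cZ(\fg)$, of degrees $d_1,\dots,d_r$, with $z_j^*=z_j$.

The map $z=(z_1,\dots,z_r)$ identifies $\fh_\C^*/W$ with $\C^r$. By homogeneity,
\[
1+|\lambda|\asymp\la z(\lambda)\ra,\qquad\text{where }\la x\ra=1+\textstyle\sum_j|x_j|^{1/d_j}.
\]
A point $\lambda$ is hermitian exactly when $z(\lambda)\in\R^r$. This holds for the infinitesimal character of every irreducible unitary representation, since the $z_j$ act there as symmetric operators. If $D$ is a positive multiple of $4d_1\cdots d_r$, then
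\begin{equation}\label{eq:pD}
p_D=\textstyle\sum_j z_j^{D/d_j}
\end{equation}
is elliptic of degree $D$. It is also positive on $i\fh^*\setminus\{0\}$, where each $z_j$ is real or purely imaginary.

Fix a closed embedding $\iota\colon\underline G\to\mathrm{SL}_N$ and put $\|g\|=\|\iota(g)\|_{\HS}\geq1$. Let $\rL$ be the left regular representation. By Sobolev's lemma, the Fr\'echet topology of $\cS(G)$ is given by the seminorms
\begin{equation}\label{eq:seminorm}
q(f)=\|\rL(u)f\|_n\quad(u\in\cU(\fg),\ n\ge0),\qquad\text{where }\|f\|_n^2=\int_G|f(g)|^2\|g\|^{2n}\,dg .
\end{equation}
The subspace $C_c^\infty(G)$ is dense. For $\pi$ of moderate growth, $f\mapsto\pi(f)v$ is continuous and $\pi(\rL(u)f)=\pi(u)\pi(f)$. For $z\in\cZ(\fg)$ the operator $\rL(z)$ is bi-invariant, and we write $zf$ for $\rL(z)f$.

As $G$ is unimodular and of type I, the abstract Plancherel theorem \cite[18.8.2]{Dix} gives a measure on the unitary dual with $\|f\|_0^2=\int\|\pi(f)\|_{\HS}^2\,d\pi$. Let $\tau=\iota^{\otimes n}$, with matrix entries $\tau_{ab}$. Then $(\pi\otimes\tau)(f)$ is the matrix of operators $\pi(\tau_{ab}f)$, and $\sum_{a,b}|\tau_{ab}(g)|^2=\|g\|^{2n}$. Hence
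\begin{equation}\label{eq:plancherel}
\|f\|_n^2=\int\|(\pi\otimes\tau)(f)\|_{\HS}^2\,d\pi\qquad(f\in\cS(G)).
\end{equation}

\subsection{Convergence and division}\label{ss:lemmas}

\begin{lemma}\label{le:dense}
Let $\Psi(x)=\sum_\alpha a_\alpha x^\alpha$ be an entire function of finite order on $\C^r$. The functions $f\in\cS(G)$ such that $\sum_\alpha|a_\alpha|\,q(z^\alpha f)<\infty$ for all seminorms \eqref{eq:seminorm} form a dense subspace of $\cS(G)$.
\end{lemma}

\begin{proof}
Give $G$ a left-invariant Riemannian metric. It is complete, so its Laplacian $\Delta\ge0$ is essentially self-adjoint on $C_c^\infty(G)$. Moreover $\Delta$ commutes with left translations, hence with every $\rL(u)$. Fix $m$ with $2m\ge\max_j d_j$. Below, constants may depend on the seminorm $q=\|\rL(u)\,\cdot\,\|_n$.

We first compare the $z_j$ with $\Delta$. For relatively compact open neighborhoods $U\Subset U'$ of $1$, the interior elliptic estimate reads
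\[
\int_U|z_j\varphi|^2\ll\int_{U'}\bigl(|\varphi|^2+|\Delta^m\varphi|^2\bigr).
\]
Apply it to $x\mapsto(\rL(u)\varphi)(gx)$ with $\varphi\in\cS(G)$, multiply by $\|g\|^{2n}$, and integrate over $g$. Since $\|gx\|\asymp\|g\|$ for $x\in U'$, we get $q(z_j\varphi)\le c\max\{q(\varphi),q(\Delta^m\varphi)\}$ for some $c$. By iteration,
\begin{equation}\label{eq:iterate}
q(z^\alpha\varphi)\le c^{|\alpha|}\max_{0\le k\le|\alpha|}q(\Delta^{mk}\varphi).
\end{equation}

Next take $f\in C_c^\infty(G)$ and put $w_t=\cos(t\sqrt\Delta)f$. Waves on a complete manifold propagate with speed at most one (see \cite{CGT}): the function $w_t$ is smooth and supported within distance $|t|$ of the support of $f$. As $\log\|g\|$ is Lipschitz, $\|g\|^n\ll e^{a|t|}$ on that set, for some $a\ge0$. Also $\rL(u)w_t=\cos(t\sqrt\Delta)\rL(u)f$ is bounded and continuous in $t$ as an element of $L^2(G)$. So $t\mapsto w_t$ is continuous with values in $\cS(G)$, and $q(w_t)\ll e^{a|t|}$.

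Let $h$ be an even entire function that decreases rapidly on every horizontal strip, and put $\hat h(t)=\frac1{2\pi}\int_\R h(s)e^{ist}\,ds$. This is even in $t$. Moving the contour to the line $\Gamma=\{\operatorname{Im}s=a+1\}$ gives $|\hat h(t)|\le e^{-(a+1)|t|}\int_\Gamma|h(s)|\,|ds|$. Therefore
\begin{equation}\label{eq:wave}
h(\sqrt\Delta)f=\int_\R\hat h(t)w_t\,dt\ \text{ converges in }\cS(G),\qquad
q\bigl(h(\sqrt\Delta)f\bigr)\ll\int_\Gamma|h(s)|\,|ds|,
\end{equation}
with a constant independent of $h$.

By Cauchy's inequalities, $\sum_\alpha|a_\alpha|t^{|\alpha|}\ll\exp(Ct^{\kappa})$ for $t\ge0$, with some $C$ and $\kappa$. Choose an integer $l>m\kappa$; it does not depend on $q$. Put $h_0(s)=\exp(-s^{2l})$ and, for $0<\epsilon\le1$,
\[
f_\epsilon=h_0(\epsilon\sqrt\Delta)f=\int_\R\hat h_0(t)\,w_{\epsilon t}\,dt .
\]
By dominated convergence, $f_\epsilon\to f$ in $\cS(G)$ as $\epsilon\to0$. Now apply \eqref{eq:wave} to $h(s)=s^{2mk}h_0(\epsilon s)$ and use \eqref{eq:iterate}. Since $|s|\ge1$ on $\Gamma$,
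\[
\sum_\alpha|a_\alpha|\,q(z^\alpha f_\epsilon)\ll\int_\Gamma\sum_\alpha|a_\alpha|\bigl(c|s|^{2m}\bigr)^{|\alpha|}\,|h_0(\epsilon s)|\,|ds| .
\]
The integral is finite because $2l>2m\kappa$. As $C_c^\infty(G)$ is dense, this proves the lemma.
\end{proof}

The second lemma rests on Kostant's identity \cite[Theorem 4.9]{Kos}. It says that if a $\fg$-module $V$ has infinitesimal character $\lambda$, and $\tau$ is a finite dimensional algebraic representation with weights $\eta_1,\dots,\eta_k$, then
\begin{equation}\label{eq:kostant}
\textstyle\prod_{i=1}^k\bigl(z-z(\lambda+\eta_i)\bigr)\ \text{ annihilates }V\otimes\tau\qquad(z\in\cZ(\fg)).
\end{equation}
(This is an identity in $\cU(\fg)\otimes\operatorname{End}(\tau)$, so it can be checked on irreducible finite dimensional $V$. There it holds because the highest weights of $V\otimes\tau$ differ from that of $V$ by weights of $\tau$.)

\begin{lemma}\label{le:division}
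Given $\tau$ with $k$ weights, there are constants $b,c,C$ with the following property. Let $\pi$ be irreducible and unitary, and put
\[
x=z(\chi_\pi)\in\R^r,\qquad B_x=\{y\in\C^r:|y_j-x_j|\le c\la x\ra^{d_j-1}\text{ for all }j\}.
\]
Then there are linear forms $\ell_{\beta,x}$ on the entire functions on $\C^r$, indexed by $\beta\in\{0,\dots,k-1\}^r$, such that
\begin{enumerate}
\item $|\ell_{\beta,x}(\Psi)|\le C\la x\ra^b\sup_{B_x}|\Psi|$;
\item if $\Psi$ is a polynomial, then $\Psi(z)$ and $\sum_\beta\ell_{\beta,x}(\Psi)z^\beta$ have the same action on the smooth vectors of $\pi\otimes\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda\in\chi_\pi$ and put $Q_j(t)=\prod_i(t-z_j(\lambda+\eta_i))$. The roots of $Q_j$ lie within distance $O(\la x\ra^{d_j-1})$ of $x_j$. So for a large $c$, independent of $\pi$, they lie inside the circle $|\zeta_j-x_j|=c\la x\ra^{d_j-1}$, at distance at least $1$ from it. Integrating over the product of these circles, define the $\ell_{\beta,x}$ by
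\[
\sum_\beta\ell_{\beta,x}(\Psi)\,y^\beta=\frac1{(2\pi i)^r}\oint\Psi(\zeta)\prod_{j=1}^r\frac{Q_j(\zeta_j)-Q_j(y_j)}{(\zeta_j-y_j)\,Q_j(\zeta_j)}\,d\zeta .
\]
On the contour $|Q_j(\zeta_j)|\ge1$. The radii of the circles, and the coefficients of the polynomial $(Q_j(\zeta_j)-Q_j(y_j))/(\zeta_j-y_j)$ in $y_j$, are bounded by powers of $\la x\ra$. This gives (1).

In one variable, the integral is Hermite's formula for the remainder of $\Psi$ on division by $Q_j$. Applying this to each factor of a monomial, we see that a polynomial $\Psi$ is congruent to $\sum_\beta\ell_{\beta,x}(\Psi)y^\beta$ modulo $Q_1(y_1),\dots,Q_r(y_r)$. Each $Q_j(z_j)$ annihilates $\pi\otimes\tau$ by \eqref{eq:kostant}, which gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{th:mult}}\label{ss:proofmult}

The invariant function $\mu$ can be written as $\Psi\circ z$, where $\Psi=\sum a_\alpha x^\alpha$ is entire on $\C^r$ by Riemann's extension theorem. It has finite order because $1+|\lambda|\asymp\la z(\lambda)\ra$. For $f$ in the dense subspace of Lemma \ref{le:dense}, define
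\[
\mu\star f=\sum_\alpha a_\alpha z^\alpha f\in\cS(G).
\]
For such $f$, the identity $\pi(\mu\star f)=\mu(\chi_\pi)\pi(f)$ follows by applying $\pi$ term by term.

We show that $\mu\star$ is continuous. Fix $n$ and let $\tau=\iota^{\otimes n}$. Apply Lemma \ref{le:division}(2) to the Taylor polynomials of $\Psi$ and pass to the limit, with $\pi$ fixed, using Lemma \ref{le:division}(1). This gives
\begin{equation}\label{eq:key}
(\pi\otimes\tau)(\mu\star f)=\sum_\beta\ell_{\beta,x}(\Psi)\,(\pi\otimes\tau)(z^\beta f).
\end{equation}
Write $p=\tilde p\circ z$ and $D=\deg p$. The polynomial $\tilde p$ is homogeneous of degree $D$ when $x_j$ has weight $d_j$, and it is positive on $\R^r\setminus\{0\}$. Hence $1+\tilde p(x)\gg\la x\ra^D$ on $\R^r$. On $B_x$ we have $\la y\ra\ll\la x\ra$ and $|\partial_j\tilde p(y)|\ll\la x\ra^{D-d_j}$, so that $|\tilde p(y)-\tilde p(x)|\ll\la x\ra^{D-1}$. Thus, for some $c',C'>0$,
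\[
\sup_{B_x}|\Psi|\ll\exp\bigl(-c'\la x\ra^D+C'\la x\ra^{D-1}+C'\la x\ra^\rho\bigr).
\]
Since $\rho<D$, the numbers $\ell_{\beta,x}(\Psi)$ are bounded independently of $\pi$. Now \eqref{eq:key} and \eqref{eq:plancherel} give
\[
\|\mu\star f\|_n\ll\sum_\beta\|z^\beta f\|_n ,
\]
where the sum is finite. The domain of $\mu\star$ is stable under every $\rL(u)$, and $\mu\star$ commutes with $\rL(u)$. So we have bounded all the seminorms \eqref{eq:seminorm} of $\mu\star f$.

Therefore $\mu\star$ extends continuously to $\cS(G)$, and the identity $\pi(\mu\star f)=\mu(\chi_\pi)\pi(f)$ extends with it. By \eqref{eq:plancherel}, a Schwartz function is determined by its action on the irreducible unitary representations. This gives both the uniqueness and the multiplier property. \qed

\section{Isolation of cuspidal components}\label{s:3}

We return to a group $G$ over $F$. Subsection \ref{ss:statement} states the general theorem, Subsection \ref{ss:count} counts cuspidal data, and Subsection \ref{ss:proof} constructs the multiplier.

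\subsection{Statement of results}\label{ss:statement}

Let $Z$ be the maximal $F$-split torus in the center of $G$, and $\omega$ a unitary automorphic character of $Z(\A)$. Choose a finite set $\tS$ of primes such that $K=K_\tS\times\prod_{v\notin\tS}K_v$, with $K_v$ hyperspecial for $v\notin\tS$. Let $\tT\supseteq\tS$ be any set of primes, possibly infinite, and let $\cH$ be the restricted tensor product of the spherical Hecke algebras at the primes outside $\tT$. It is central in $C_c^\infty(K\bs G(\A^\infty)/K)$. We apply Section \ref{s:2} to $G_\infty$, with a maximal torus inside a fixed minimal Levi subgroup. A \emph{$\tT$-character} is a pair $\chi=(\chi_\infty,\chi^\infty)$ consisting of a $W$-orbit in $\fh_\C^*$ and a character of $\cH$.

Let $\cO$ be the ring of entire functions of finite order on $\fh_\C^*$. We view elements of $\cO\otimes\cH$ as functions of pairs $(\lambda,\psi)$, where $\lambda\in\fh_\C^*$ and $\psi$ is a character of $\cH$. A \emph{damped multiplier} is an element $\mu=\sum_i\mu_i\otimes h_i$ of $\cO^W\otimes\cH$ in which each $\mu_i$ is as in Theorem \ref{th:mult}. It gives the multiplier
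\[
\mu\star(f_\infty\otimes f^\infty)=\textstyle\sum_i(\mu_i\star f_\infty)\otimes(h_i*f^\infty)
\]
of $\cS(G(\A))_K$. If an admissible representation $\Pi$ has infinitesimal character $\lambda$, and $\cH$ acts on $\Pi^K$ by $\psi$, then
\begin{equation}\label{eq:action}
\Pi(\mu\star f)=\mu(\lambda,\psi)\,\Pi(f).
\end{equation}

For a standard parabolic subgroup $P=MN$, put $\fa_M=Z(\A)M(\A)^1\bs M(\A)$. Each $s\in\fa_{M,\C}^*$ defines a character $\xi_s$ of $M(\A)$, and differentiating $\xi_s$ embeds $\fa_{M,\C}^*$ in $\fh_\C^*$. A \emph{cuspidal datum} is a pair $(M,\sigma)$, where $\sigma$ is a unitary cuspidal automorphic representation of $M(\A)$ on which $Z(\A)$ acts by $\omega$. Data are taken up to Weyl conjugation and up to the twists $\sigma_s=\sigma\otimes\xi_s$ with $s\in i\fa_M^*$. The coarse Langlands decomposition \cite[II.2.4]{MW} is
\begin{equation}\label{eq:coarse}
L^2(G(F)\bs G(\A),\omega)=\widehat{\bigoplus}_{(M,\sigma)}L^2_{(M,\sigma)} .
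\end{equation}
The $G(\A)$-invariant subspace $L^2_{(M,\sigma)}$ is the closed span of the pseudo-Eisenstein series
\[
E(g,\Phi)=\sum_{\gamma\in P(F)\bs G(F)}\widetilde\Phi(\gamma g),\qquad\widetilde\Phi=\int_{i\fa_M^*}\Phi_s\,ds .
\]
Here $\Phi$ is a Paley--Wiener section of the family $\rI_P^G(\sigma_s)$, realized on $N(\A)M(F)\bs G(\A)$ by means of $\sigma$-isotypic cusp forms. For $M=G$ we have $\fa_G=0$, and $L^2_{(G,\sigma)}$ is the $\sigma$-isotypic part of the cuspidal spectrum.

Let $\fD$ be a set of representatives for the data with $\rI_P^G(\sigma)^K\ne0$; this condition is unchanged by twisting. For $(M,\sigma)\in\fD$, choose $\lambda_\sigma\in\fh_\C^*$ representing the infinitesimal character of $\sigma$. Then $\rI_P^G(\sigma_s)$ has infinitesimal character $\lambda_\sigma+s$, and $\cH$ acts on its $K$-invariants by a character $\psi_{\sigma,s}$. By the Satake transform, $s\mapsto\psi_{\sigma,s}(h)$ is a finite linear combination of exponentials of linear forms, for each $h\in\cH$. We say that $\chi$ \emph{occurs in} $(M,\sigma)$ if $\lambda_\sigma+s\in\chi_\infty$ and $\psi_{\sigma,s}=\chi^\infty$ for some $s\in\fa_{M,\C}^*$.

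\begin{theorem}\label{th:general}
Let $\chi$ be a $\tT$-character. It occurs in only finitely many $(M,\sigma)\in\fD$. There is a damped multiplier $\mu$ with $\mu(\chi)=1$ such that, for all $f\in\cS(G(\A))_K$, the image of $\rR(\mu\star f)$ lies in the sum of the spaces $(L^2_{(M,\sigma)})^K$ over these data.
\end{theorem}

\subsection{Counting cuspidal data}\label{ss:count}

Call a family of complex affine subspaces of $\fh_\C^*$ \emph{sparse} if, for some $k$, only $O(t^k)$ of its members meet the ball $|\lambda|\le t$, for all $t\ge1$.

\begin{proposition}\label{pr:sparse}
The family of subspaces $\Lambda_\sigma=\lambda_\sigma+\fa_{M,\C}^*$, indexed by $(M,\sigma)\in\fD$, is sparse.
\end{proposition}

We need a local lemma. It is known, as a consequence of Vogan's theory of minimal $K$-types \cite{Vog}. We give a direct proof, which uses the double commutator identity familiar from the study of ground states.

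\begin{lemma}\label{le:vector}
Let $G$ be a real group as in Section \ref{s:2}, and fix a norm on $\fg_0$. Every irreducible unitary representation of $G$ with infinitesimal character $\lambda$ has a smooth unit vector $v$ such that $\|Xv\|\ll(1+|\lambda|)\,|X|$ for all $X\in\fg_0$. The implied constant does not depend on the representation.
\end{lemma}

\begin{proof}
Let $\fg_0=\fk_0\oplus\mathfrak p_0$ be a Cartan decomposition, with involution $\Theta$. Let $B$ be an invariant and $\Theta$-invariant symmetric form that is negative definite on $\fk_0$ and positive definite on $\mathfrak p_0$. Take a basis $(X_i)$ adapted to the decomposition and orthonormal for $-B(\cdot,\Theta\,\cdot)$, and put
\[
\Delta=1-\sum_iX_i^2,\qquad\Delta_\fk=-\sum_{X_i\in\fk_0}X_i^2 .
\]
Then $\Delta-2\Delta_\fk$ is central. So on the Harish-Chandra module $V$ of the representation, $\Delta$ is diagonalizable, with a discrete set of eigenvalues in $[1,\infty)$. Let $R^2$ be the least one, and $v$ a unit eigenvector for it. As $\|X_iv\|\le R$, it suffices to prove $R\ll1+|\lambda|$. All constants below are independent of $V$.

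Let $V_t$ be the sum of the eigenspaces of $\Delta$ with eigenvalue at most $t^2$. Suppose that $E\subseteq V_t$ is an eigenspace of $\Delta_\fk$, with eigenvalue $a^2\le t^2$. By the triangle inequality, $\Delta_\fk\le(a+c)^2$ on the $\fk_0$-module $\fg\otimes E$, where $c^2$ is the largest eigenvalue of $\Delta_\fk$ on $\fg$. The same bound holds on its quotient $\fg E$, where therefore $\Delta\le t^2+4ac+2c^2\le(t+2c)^2$. Thus $\fg V_t\subseteq V_{t+2c}$. Since $\|X_iw\|\le t\|w\|$ on $V_t$, induction gives, for a fixed $u\in\cU(\fg)$ of order at most $k$,
\begin{equation}\label{eq:order}
\|uw\|\ll t^k\|w\|\qquad(w\in V_t,\ t\ge1).
\end{equation}

Put $S=\Delta-R^2$. Then $Sv=0$, and $0\le S\ll R$ on $V_{R+2c}$. For $X=X_i$, the vector $[\Delta,X]v=SXv$ lies in $V_{R+2c}$, and
\begin{equation}\label{eq:comm}
\|[\Delta,X]v\|^2\ll R\,\la SXv,Xv\ra=\tfrac R2\,\bigl\la[X,[X,\Delta]]v,v\bigr\ra\ll R^3 ,
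\end{equation}
because $[X,[X,\Delta]]$ has order at most $2$.

Using $B$, regard principal symbols as polynomials in $\xi\in\fg$. The symbol of $\Delta$ is $B(\xi,\Theta\xi)$, and the second order symbol of $[\Delta,X]$ is $2B(X,[\xi,\Theta\xi])$. The symbols of the $z_j$ generate the invariant polynomials, so their common zeros are nilpotent. Thus at a common zero $\xi$ of the symbols of all $z_j$ and all $[\Delta,X_i]$, the elements $\xi$ and $\Theta\xi$ are nilpotent and commute. Their sum is then nilpotent as well, and $B(\xi,\Theta\xi)=0$ follows because nilpotent elements are isotropic. By the Nullstellensatz, there is an identity in $\cU(\fg)$
\[
\Delta^n=\sum_ju_jz_j+\sum_iu_i'\,[\Delta,X_i]+u''
\]
for some $n\geq1$, where $u_j,u_i',u''$ have orders at most $2n-d_j$, $2n-2$, $2n-1$. Apply it to $v$, use \eqref{eq:order} and \eqref{eq:comm}, and divide by $R^{2n}$. The result is
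\[
1\ll\sum_j(|\lambda|/R)^{d_j}+R^{-1/2},
\]
which forces $R\ll1+|\lambda|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sparse}]
We may fix $M$. Let $g_i$ represent the finite set $P(\A^\infty)\bs G(\A^\infty)/K$, and put $K_M=M(\A^\infty)\cap\bigcap_ig_iKg_i^{-1}$. A nonzero $K$-fixed vector of $\rI_P^G(\sigma)$ is nonzero at some $g_i$, so $\sigma^{K_M}\ne0$ for $(M,\sigma)\in\fD$.

Write $M(\A)=M(\A)^1\times A_M$, where $A_M\subseteq M_\infty$ is the usual central vector group. Let $\sigma^1$ be the twist of $\sigma$ by a unitary character of $M(\A)/M(\A)^1$ that is trivial on $A_M$. The datum is determined by $\sigma^1$, since a twist that preserves $\omega$ is trivial on $Z(\A)$. The infinitesimal character $\lambda_{\sigma^1}$ is the image of any point of $\Lambda_\sigma$ under a fixed linear projection, which removes the component along $A_M$. It therefore suffices to bound polynomially the number $n(t)$ of classes of irreducible $\sigma^1$ in $L^2_{\mathrm{cusp}}(A_MM(F)\bs M(\A))$ with nonzero $K_M$-invariants and $|\lambda_{\sigma^1}|\le t$.

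By the theorem of Gelfand and Piatetski-Shapiro (see \cite{God}), every function in $C_c^\infty(M(\A))$ acts on this cuspidal space by a Hilbert--Schmidt operator. So each $\varphi\in C_c^\infty(M_\infty)$ acts on its $K_M$-invariants by a Hilbert--Schmidt operator $\rR(\varphi)$. By the closed graph theorem there is a $k$ with $\|\rR(\varphi)\|_{\HS}\ll\|\varphi\|_{C^k}$ for all $\varphi$ supported in a fixed compact neighborhood of $1$.

Lemma \ref{le:vector}, applied to $M_\infty$, gives in each of the representations being counted a $K_M$-fixed unit vector $v$ with $\|Xv\|\ll t|X|$. These $n(t)$ vectors are orthonormal. Take $\varphi\ge0$ of integral $1$, supported in $\exp\{X:|X|\le\delta/t\}$, with $\|\varphi\|_{C^k}\ll t^{k+\dim M_\infty}$. If the constant $\delta$ is small, each $v$ satisfies $\|\rR(\varphi)v-v\|\le\frac12$. Hence
\[
n(t)\le4\,\|\rR(\varphi)\|_{\HS}^2\ll t^{2k+2\dim M_\infty}.\qedhere
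\]
\end{proof}

\subsection{Proof of results}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
The orbit $\chi_\infty$ lies on a sphere $|\lambda|=t_0$. Let $b_\sigma$ be the point of $\Lambda_\sigma$ nearest to $0$, so that $(\lambda|b_\sigma)=|b_\sigma|^2$ for $\lambda\in\Lambda_\sigma$. By Proposition \ref{pr:sparse}, only finitely many data have $|b_\sigma|\le t_0$, and these include all those in which $\chi$ occurs.

\emph{Step 1: the data with $|b_\sigma|>t_0$.} By the same proposition, $\sum|b_\sigma|^{-k}$ over these data converges for some integer $k\geq1$. Put
\[
\nu_0(\lambda)=\prod_{|b_\sigma|>t_0}\left(1-\frac{(\lambda|b_\sigma)^k}{|b_\sigma|^{2k}}\right).
\]
The product converges absolutely and locally uniformly, and $|\nu_0(\lambda)|\le\exp(|\lambda|^k\sum|b_\sigma|^{-k})$. So $\nu_0\in\cO$. It vanishes on each of these $\Lambda_\sigma$, and it has no zero with $|\lambda|\le t_0$.

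\emph{Step 2: the data with $|b_\sigma|\le t_0$ in which $\chi$ does not occur.} Let $(M,\sigma)$ be one of them, and let $s(\lambda)$ be the orthogonal projection of $\lambda-\lambda_\sigma$ to $\fa_{M,\C}^*$. Consider the following elements of $\cO\otimes\cH$: the coordinates of $\lambda-\lambda_\sigma-s(\lambda)$, and the functions
\[
(\lambda,\psi)\mapsto\psi(h)-\psi_{\sigma,s(\lambda)}(h)\qquad(h\in\cH).
\]
Their common zeros are exactly the pairs $(\lambda_\sigma+s,\psi_{\sigma,s})$ with $s\in\fa_{M,\C}^*$. By assumption, none of the finitely many pairs $(\lambda,\chi^\infty)$ with $\lambda\in\chi_\infty$ is a common zero. A complex vector space is not a finite union of proper subspaces. So some linear combination $\nu_\sigma$ of these elements vanishes at none of those finitely many pairs.

\emph{Step 3: conclusion.} Let $\nu_1$ be the product of $\nu_0$ and the finitely many $\nu_\sigma$ from Step 2, and put
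\[
\nu(\lambda,\psi)=\prod_{w\in W}\nu_1(w\lambda,\psi).
\]
Then $\nu\in\cO^W\otimes\cH$ and $\nu(\chi)\ne0$. For large $D$, a suitable scalar multiple $\mu$ of $\nu e^{-p_D}$ is a damped multiplier with $\mu(\chi)=1$.

Let $f\in\cS(G(\A))_K$ and $f'=\mu\star f$. Let $(M,\sigma)$ be a datum that is not represented in $\fD$, or one in $\fD$ in which $\chi$ does not occur. Then $\rI_P^G(\sigma_s)(f')=0$ for all $s$. In the first case this holds because $f'$ is bi-$K$-invariant. In the second it follows from \eqref{eq:action}, since $\mu(\lambda_\sigma+s,\psi_{\sigma,s})=0$.

It remains to see that $\rR(f')E(\cdot,\Phi)=0$. Cusp forms are bounded and $\Phi$ is Paley--Wiener, so $\widetilde\Phi$ is bounded and supported where the Iwasawa component in $\fa_M$ lies in a compact set. Hence $\sum_\gamma|\widetilde\Phi(\gamma g)|$ is dominated by an Eisenstein series in its range of absolute convergence, and has moderate growth \cite[II.1.5]{MW}. As $f'$ is a Schwartz function, Fubini's theorem gives
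\[
\rR(f')E(g,\Phi)=\sum_\gamma\int_{i\fa_M^*}\bigl(\rI_P^G(\sigma_s)(f')\Phi_s\bigr)(\gamma g)\,ds=0 .
\]
The bounded operator $\rR(f')$ therefore annihilates $L^2_{(M,\sigma)}$. It preserves every summand of \eqref{eq:coarse}, and its image consists of $K$-invariant vectors. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Enlarge $\tS$ so that $\pi_v^{K_v}\ne0$ for all primes $v\notin\tS$. Take $\tT=\tS$, let $\chi$ be the $\tT$-character of $\pi$, and let $\mu$ be given by Theorem \ref{th:general}. Assertion (2) follows from \eqref{eq:action}. If $\chi$ occurs in $(M,\sigma)$, then for some $s$ the representation $\pi_v$ is the spherical constituent of $\rI_P^G(\sigma_{s,v})$ at every prime $v\notin\tS$. The hypothesis on $\pi$ forces $M=G$, and then $\sigma_v\simeq\pi_v$ at all these primes. This gives (1).
\end{proof}

\begin{remark}\label{re:class}
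The statement of \cite[Theorem 3.19]{BLZZ} also places the archimedean coefficients of $\mu$ in a space $\mathcal M^\sharp_\theta(\fh_\C^*)^W$. Our construction can be made to satisfy this. That space is defined by finitely many decompositions $\fh^*=\fh^*_\vartheta\oplus\fh^{*-}_\vartheta$, each with a translate $Y_\vartheta$ of a discrete subgroup of $\fh^{*-}_\vartheta$ \cite[Definition 2.8]{BLZZ}. An invariant entire function belongs to it if
\begin{enumerate}
\item[(a)] it has polynomial growth on every tube $|\operatorname{Re}\lambda|\le c$, with real parts taken relative to $\fh^*$;
\item[(b)] it vanishes on $\fh^*_{\vartheta,\C}+\varpi$ for all but finitely many $\varpi\in Y_\vartheta$, for each $\vartheta$.
\end{enumerate}
The subspaces in (b) form a sparse family, so we may include those that miss the ball $|\lambda|\le t_0$ in the product of Step 1. Condition (a) is automatic: $p_D$ is positive on $i\fh^*\setminus\{0\}$, so $\operatorname{Re}p_D(\lambda)\gg|\lambda|^D$ for large $\lambda$ in a tube. Thus we obtain \cite[Theorem 3.19]{BLZZ} exactly as stated, and with it its consequences \cite[Theorems 1.3, 3.6 and 3.7]{BLZZ}.
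\end{remark}

\end{document}
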